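# Crystalline representations of close local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>2$ and let $K$ be a $p$-adic field with residue field $k$ and ramification index $e$. We consider crystalline representations of $K$ whose weights lie in $[0,r]$ at one embedding and vanish at the others. We prove that, if $e$ is large in terms of $r$ and $n$, the field-of-norms functor identifies their reductions modulo $\pi^n$ with the $t^n$-torsion of an explicit class of local shtukas in characteristic $p$. The bound on $e$ is explicit and independent of the dimension. The crystalline lifting rings in the two characteristics also agree modulo $\pi^n$ for large $e$, because they come from one ring over $W(k)[[\varpi]]$. As an application, for large $e$, multiplying the weights by $p$ twists the set of reductions by Frobenius.

## 0. Introduction

Let $p>2$, let $k$ be a field with $q=p^f$ elements, and let $W=W(k)$. Let $K$ be a totally ramified extension of $W[1/p]$ of degree $e$, with valuation ring $O$ and uniformiser $\pi$. Put $\mathcal K=k((u))$ and $e^*=ep/(p-1)$. The field of norms of a tower of $p$-power roots of $\pi$ gives an embedding of absolute Galois groups $\Gamma_{\mathcal K}\subset\Gamma_K$. By [Ab, 8.3.2] it induces an isomorphism
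$$\Gamma_{\mathcal K}/\Gamma_{\mathcal K}^{(e^*)}\simeq \Gamma_K/\Gamma_K^{(e^*)},\tag{0.1}$$
where the superscripts refer to the upper ramification filtration.

### 0.1. Motivation

Abrashkin [Ab, Theorem C] showed that (0.1) matches finite flat group schemes of period $p$ over $O$ with Faltings's strict modules [Fa] in characteristic $p$. Hattori [Hat] showed that this correspondence respects ramification subgroups. In [Ab, 0.3] Abrashkin predicted further relations of this kind. He proposed using them to find the image of the functor $V\mapsto V|_{\Gamma_{\mathcal K}}$ on crystalline representations.

Fontaine's theory has a counterpart in characteristic $p$, the theory of local shtukas [GL], [Ha], [HK], [Kim]. The two theories run parallel. Our aim is to compare the Galois representations which they produce.

In weights $0$ and $1$, a crystalline lattice is described by a condition which makes sense modulo $p$. In higher weights there is a further condition, Griffiths transversality. It is expressed by an infinite product with denominators, so it has no evident meaning for torsion objects. We show that it can nevertheless be carried from one characteristic to the other.

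### 0.2. The main statements

Let $E/K$ be finite and let $V$ be an $E$-linear crystalline representation of $\Gamma_K$ of dimension $d$. Then $D_{\rm dR}(V)$ is a module over $K\otimes_{\mathbb Q_p}E$, and the inclusion $K\subset E$ singles out a factor $E$ of this algebra. Call $V$ *analytic* if, on the complementary factor, the filtration has its only jump at $0$; cf. [KR]. The jumps $\lambda=(\lambda_1,\dots,\lambda_d)$ on the factor $E$ are the *weights* of $V$. For $K=\mathbb Q_p$, every crystalline representation is analytic.

Let $E'/k((t))$ be finite. A *local shtuka* over $O_{E'}$ is a finite free $O_{E'}[[u]]$-module $\mathfrak M$ with a Frobenius map, semilinear for $u\mapsto u^q$, whose linearisation has cokernel killed by a power of $u-t$. It has a Tate module $T(\mathfrak M)$, which is an $O_{E'}$-representation of $\Gamma_{\mathcal K}$. Call $\mathfrak M$ *transversal of weights* $\lambda$ if its Hodge–Pink lattice comes from a filtration of its isocrystal with jumps $\lambda$; see 1.3.

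For $m\le e$, identify $O/\pi^m$ with $k[t]/t^m$ by $\pi\mapsto t$. Say that $E$ and $E'$ are *$m$-close* if an isomorphism $O_E/\pi^m\simeq O_{E'}/t^m$ of algebras over this ring is given. For $m\ge2$, lifting Eisenstein polynomials shows that every $E$ is $m$-close to some $E'$, and conversely.

For $r\ge1$ put
$$a=\max\Big(0,\ \max_{i\ge1}(ri-q^i)\Big),\qquad c(r)=3a+4r\ \le\ 4r+3r\log_q r .$$

**Theorem A.** *Let $r,n\ge1$ and $m=n+c(r)$. Suppose $e\ge m$.*

*a) Let $E$ and $E'$ be $m$-close, let $d\ge1$, and let $\lambda\in\{0,\dots,r\}^d$. Consider the two classes of representations:*

* *$L/\pi^n$, where $L$ is a $\Gamma_K$-stable $O_E$-lattice in an analytic crystalline representation of weights $\lambda$;*
* *$T(\mathfrak M)/t^n$, where $\mathfrak M$ is a transversal local shtuka of weights $\lambda$ over $O_{E'}$.*

*They factor through the groups in (0.1), and (0.1) identifies the two classes.*

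*b) Consider the category of $O[\Gamma_K]$-modules killed by $\pi^n$ which are quotients of lattices in analytic crystalline representations with weights in $[0,r]$. Restriction to $\Gamma_{\mathcal K}$ is fully faithful on it. The essential image consists of the quotients of the modules $T(\mathfrak M)/t^n$, with $\mathfrak M$ transversal over $k[[t]]$ and of weights in $[0,r]$.*

The comparison also holds for lifting rings, including the nilpotents in their reductions. Fix a finite field $\mathbb F\supset k$, a representation $\bar\rho:\Gamma_{\mathcal K}\to{\rm GL}_d(\mathbb F)$, and weights $\lambda\in\{0,\dots,r\}^d$. Let $R^\square$ be the profinite universal lifting ring of $\bar\rho$ over $\Lambda=W(\mathbb F)[[\varpi]]$, where $\varpi$ is a variable.

Let $P$ be either $p$ or an Eisenstein polynomial in $W[\varpi]$. In the first case write $t$ for $\varpi \bmod P$. In the second case $P$ defines a field $K$, with $\pi=\varpi\bmod P$. Consider the points of $R^\square$ with values in rings of integers of finite extensions of ${\rm Frac}(\Lambda/P)$ which arise as follows:

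* if $P=p$, from transversal local shtukas of weights $\lambda$;
* if $P$ is Eisenstein, from $\Gamma_{\mathcal K}$-stable lattices in analytic crystalline representations of $\Gamma_K$ of weights $\lambda$.

Let $R_P$ be the quotient of $R^\square$ by the intersection of the kernels of these points.

**Theorem B.** *a) There is a Noetherian quotient $\mathcal R$ of $R^\square$, without $p$-torsion or $\varpi$-torsion, such that $R_P=(\mathcal R/P)/(\varpi\text{-power torsion})$ for every $P$.*

*b) There is a constant $c'=c'(\bar\rho,\lambda)$ with the following property. Let $n\ge1$ and let $P$ be Eisenstein of degree $e\ge n+c'$. Then $\bar\rho$ corresponds under (0.1) to a representation $\bar\rho_K$ of $\Gamma_K$, and $R_P$ is the crystalline lifting ring $R^\lambda(\bar\rho_K)$. Moreover*
$$R^\lambda(\bar\rho_K)/\pi^n\ \simeq\ R_p/t^n ,$$
*compatibly with the universal representations and (0.1).*

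Here $R^\lambda(\bar\rho_K)$ is Kisin's ring [Ki2]. It is the quotient of the universal lifting ring of $\bar\rho_K$ over $\Lambda/P$ by the intersection of the kernels of all analytic crystalline lifts of weights $\lambda$.

These results transport symmetries from characteristic $p$ to characteristic $0$. Write $\bar\rho^{(p)}$ for the representation obtained by raising all matrix entries of $\bar\rho$ to the $p$-th power.

**Theorem C.** *a) Let $\lambda\in\{0,\dots,r\}^d$ and $e>c(pr)$. A representation $\bar\sigma:\Gamma_K\to {\rm GL}_d(\bar k)$ has an analytic crystalline lift of weights $\lambda$ if and only if $\bar\sigma^{(p)}$ has one of weights $p\lambda$.*

*b) Fix $\bar\rho$ and $\lambda$ as in Theorem B. For all $K$ with $e$ sufficiently large, the rings $R^{p\lambda}(\bar\rho_K^{(p)})/\pi$ and $R^\lambda(\bar\rho_K)/\pi$ are isomorphic.*

The scope of these results is limited in three ways. We treat only analytic representations. Apart from Theorem B a), the statements need $e$ to be large, and some such hypothesis is necessary; see 5.2. Finally, the constant $c'$ is not effective.

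Section 1 defines transversality over an arbitrary coefficient ring. Section 2 contains the Main Lemma, which turns approximate transversality into exact transversality. In Section 3 we show that the torsion representations in question come from group schemes of period $p$, and we prove Theorem A. Theorems B and C are proved in Sections 4 and 5.

### 0.3. Relation to earlier work

The comparison of Galois groups of close local fields is due to Deligne [De]. For its role in the $\ell$-adic Langlands correspondence see [LH]. We use Kisin's classification [Ki1] in the language of Hodge–Pink lattices of Genestier and Lafforgue [GL].

The method of deforming a Frobenius module by successive approximation, so as to move its Hodge–Pink lattice, goes back to [GL]. Local constancy of reductions for a fixed $p$-adic field was studied by Berger [Be]. Replacing the uniformiser by a variable and approximating the crystalline condition is also the starting point of [LLLM], for generic tame types over unramified fields.

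The uniqueness argument in 3.3 follows [CL] and [Oz]. The projective scheme in 4.2 is modelled on [Ki2] and [Kim]. The new point here is the comparison between the two characteristics, in all weights and on the level of lifting rings.

**Basic notation.**

* A *coefficient ring* is a complete Noetherian local $W[[\varpi]]$-algebra $A$ with finite residue field and local structure map. It is *$\varpi$-flat* if it has no $\varpi$-torsion. The main examples are $O_E$, with $\varpi=\pi$, and $O_{E'}$, with $\varpi=t$.
* $\varphi$ is the $A$-linear endomorphism $u\mapsto u^q$ of $A[[u]]$. We put $z=u-\varpi$, so $A[[u]]=A[[z]]$.
* For a matrix $B$ over $A[[u]]$, its value at $u=0$ is $B_0$.
* Weights satisfy $0\le\lambda_j\le r$, and $|\lambda|=\sum_j\lambda_j$.

## 1. Transversal modules

### 1.1. Modules of finite height

A *module of height $\le r$* over a coefficient ring $A$ is a finite free $A[[u]]$-module $\mathfrak M$ with a map $\Phi:\varphi^*\mathfrak M\to\mathfrak M$ whose cokernel is killed by $z^r$. In a basis it is given by a matrix $B$ such that $BC=z^r$ for some $C\in M_d(A[[u]])$. A change of basis replaces $B$ by $U^{-1}B\varphi(U)$.

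If $A$ is finite, then $z$ is invertible in $A((u))$, so $\mathfrak M[1/u]$ is an étale $\varphi$-module. Let $\mathcal O^{\rm ur}$ be Fontaine's Cohen ring of $\mathcal K^{\rm sep}$. By [Fo2],
$$T(\mathfrak M)=(\mathfrak M\otimes_{W[[u]]}\mathcal O^{\rm ur})^{\varphi=1}$$
is a free $A$-module of rank $d$ with an action of $\Gamma_{\mathcal K}$. For general $A$ we pass to the limit. The functor $T$ commutes with change of coefficient ring. In particular, $T(\mathfrak M)/\varpi^n$ depends only on $B\bmod\varpi^n$.

### 1.2. The period matrix

In this subsection $A$ may be any Noetherian, $\varpi$-adically complete, $\varpi$-flat ring. Put $w=z/\varpi$. Thus we map $A[[u]]$ to $A[[w]]$ by $u\mapsto\varpi(1+w)$.

Call $B\in M_d(A[[u]])$ *admissible* if $BC\equiv z^r\bmod\varpi^{r+1}$ for some $C\in M_d(A[[u]])$. This property depends only on $B\bmod\varpi^{r+1}$.

Suppose $B$ is admissible. Setting $u=0$ shows that $N=\varpi^rB_0^{-1}$ exists and has entries in $A$. For $i\ge1$, the element $\varphi^i(z)$ is $\varpi$ times a unit of $A[[w]]$. Hence $\varpi^r\varphi^i(B)^{-1}$ exists and has entries in $A[[w]]$. Set
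$$\eta_i=\varphi(B)\varphi^2(B)\cdots\varphi^i(B)\,B_0^{-i},\qquad \eta_0=1 .$$

**Lemma 1.2.1.** *Let $B$ be admissible.*

*a) The $\eta_i$ converge to an invertible matrix $\eta(B)$ over $A[[w]][1/\varpi]$. Both $H(B):=\varpi^a\eta(B)$ and $\varpi^a\eta(B)^{-1}$ have entries in $A[[w]]$.*

*b) For $U\in{\rm GL}_d(A[[u]])$ we have $\eta(U^{-1}B\varphi(U))=\varphi(U)^{-1}\eta(B)U_0$.*

*c) If $\delta\in\varpi^ju^M M_d(A[[u]])$ with $j>r$ and $M\ge1$, then $H(B+\delta)\equiv H(B)\bmod\varpi^{j+q(M-1)}$.*

*d) Let $A'$ be a second such ring, with an isomorphism $A/\varpi^m\simeq A'/\varpi^m$ preserving $\varpi$, where $m>r$. If $B'$ is a matrix over $A'[[u]]$ with $B'\equiv B\bmod\varpi^m$, then $B'$ is admissible and $H(B')\equiv H(B)\bmod\varpi^{m-r}$.*

*Proof.* a) We have
$$\eta_i-\eta_{i-1}=\varphi(B)\cdots\varphi^{i-1}(B)\,(\varphi^i(B)-B_0)\,B_0^{-i},$$
$$\eta_i^{-1}-\eta_{i-1}^{-1}=B_0^{i-1}(B_0-\varphi^i(B))\,\varphi^i(B)^{-1}\cdots\varphi(B)^{-1}.$$
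Both lie in $\varpi^{q^i-ri}M_d(A[[w]])$. Since $q^i-ri\ge-a$ and $q^i-ri\to\infty$, a) follows. Writing $B=B_0+uB_1$, we obtain the formula
$$H(B)=\varpi^a+\sum_{i\ge1}\varpi^{a+q^i-ri}(1+w)^{q^i}\,\varphi(B)\cdots\varphi^{i-1}(B)\,\varphi^i(B_1)\,N^i .\tag{1.2.2}$$

b) The $i$-th approximation for the new matrix is
$$\varphi(U)^{-1}\varphi(B)\cdots\varphi^i(B)\cdot\varphi^{i+1}(U)U_0^{-1}\cdot B_0^{-i}U_0 .$$
The middle factor is $1$ modulo $\varpi^{q^{i+1}}$, so it does not affect the limit.

c) Adding $\delta$ does not change $N$. For $i\ge1$ it changes $\varphi^i(B)$ and $\varphi^i(B_1)$ by multiples of $\varpi^{j+q(M-1)}$. Now use (1.2.2).

d) Admissibility is clear. Put $N'=\varpi^r(B_0')^{-1}$ and lift $N\bmod\varpi^m$ to a matrix $\tilde N$ over $A'$. Then $B_0'\tilde N=\varpi^r+\varpi^mX$ with $X\in M_d(A')$. Hence $\tilde N=N'+\varpi^{m-r}N'X$. Use (1.2.2) again. $\square$

### 1.3. Transversality

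Let $A$ be a $\varpi$-flat coefficient ring, let $B$ be admissible, and let $g\in{\rm GL}_d(A)$. For each $j$, truncate the $j$-th column of $BH(B)g$ to a polynomial in $w$ of degree $<\lambda_j$. Denote the resulting matrix by $\varepsilon(B,g)$. Consider also the condition
$${\rm ord}_u(\det B\bmod \mathfrak m_A)=|\lambda| .\tag{1.3.1}$$

**Lemma 1.3.2.** *Suppose (1.3.1) holds and $\varepsilon(B,g)=0$. Then $B$ has height $\le r$, and*
$$B\,\eta(B)\,g=Y\cdot{\rm diag}(w^{\lambda_j})\quad\text{with}\quad Y\in{\rm GL}_d(A[1/\varpi][[w]]).\tag{1.3.3}$$

*Proof.* The equality holds with some matrix $Y$ over $A[1/\varpi][[w]]$. So $\det B$ is divisible by $z^{|\lambda|}$ in $A[1/\varpi][[z]]$, and therefore in $A[[z]]$. By (1.3.1) the quotient is a unit. Thus $Y$ is invertible.

It follows that $z^rB^{-1}$ has no pole at $z=0$. Its entries lie in $A[[z]][1/z]$, so they lie in $A[[z]]$. $\square$

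**Definition.** A module of height $\le r$ over $A$ is *transversal of weights $\lambda$* if its matrix $B$ satisfies (1.3.1) and $\varepsilon(B,g)=0$ for some $g\in{\rm GL}_d(A)$.

By 1.2.1 b) this does not depend on the basis. Let ${\rm Fil}^i\subset A^d=\mathfrak M/u$ be spanned by the columns $g_j$ with $\lambda_j\ge i$. The *Hodge–Pink lattice* of $B$ is
$$\mathfrak q(B)=(B\eta(B))^{-1}A[1/\varpi][[w]]^d .$$
Formula (1.3.3) says that
$$\mathfrak q(B)=\sum_iw^{-i}\,{\rm Fil}^i\otimes_A A[1/\varpi][[w]].\tag{1.3.4}$$
The filtration is determined by $\mathfrak M$. Indeed, ${\rm Fil}^i$ is a direct summand, and ${\rm Fil}^i[1/\varpi]$ is the reduction modulo $w$ of $w^i\mathfrak q(B)\cap A[1/\varpi][[w]]^d$.

Suppose $A$ is a discrete valuation ring. Then every filtration of $A[1/\varpi]^d$ has an adapted basis in ${\rm GL}_d(A)$. Also, the determinant of a matrix of finite height is a unit times a power of $z$. So in this case transversality means precisely that $\mathfrak q(B)$ has the form (1.3.4) for a filtration with jumps $\lambda$. For $A=O_{E'}$ this is the notion used in the Introduction.

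## 2. Approximation

### 2.1. The Main Lemma

Put $b=3a+2r$.

**Main Lemma.** *Let $A$ be a $\varpi$-flat coefficient ring. Let $B$ be an admissible matrix satisfying (1.3.1), and let $g\in{\rm GL}_d(A)$. Suppose $\varepsilon(B,g)\equiv0\bmod\varpi^s$, where $s>b+r$. Then there is a matrix*
$$B^*\equiv B\ \bmod\ \varpi^{s-b}u$$
*with $\varepsilon(B^*,g)=0$. It defines a transversal module of weights $\lambda$.*

*If a homomorphism from $A$ to a $\varpi$-flat coefficient ring kills $\varepsilon(B,g)$, then it sends $B^*$ and $B$ to the same matrix.*

*Proof.* We use corrections divisible by a large power $u^M$. Dividing by $u^M$ near $u=\varpi$ costs $\varpi^M$. But $\eta$ involves only Frobenius transforms of $B$, so it moves by a multiple of $\varpi^{q(M-1)}$.

Take $M=a+r+1$. Let $X$ be the truncation, in degrees $<r$ in $w$, of
$$-\varpi^{-M}(1+w)^{-M}\,\varepsilon(B,g)\,g^{-1}H(B)^{-1}.$$
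By 1.2.1 a), $\varpi^{2a}H(B)^{-1}$ is integral. Hence the coefficients of $X$ are divisible by $\varpi^{s-M-2a}$. Substituting $w=z/\varpi$ loses at most $r-1$ further powers of $\varpi$. Therefore $X\in\varpi^{s-b}M_d(A[u])$.

Put $\delta=u^MX$. Since $s-b>r$, the matrix $B+\delta$ is admissible and satisfies (1.3.1). By construction $\delta H(B)g\equiv-\varepsilon(B,g)\bmod w^r$. So the $j$-th column of $(B+\delta)H(B)g$ is divisible by $w^{\lambda_j}$.

By 1.2.1 c), $H(B+\delta)-H(B)$ is divisible by $\varpi^{s-b+q(a+r)}$. As $q\ge3$ and $r\ge1$, we have $q(a+r)\ge b+1$. Therefore
$$\varepsilon(B+\delta,g)\equiv0\bmod\varpi^{s+1}.$$
Repeat the step with $s+1$ in place of $s$, and so on. The corrections tend to zero. By 1.2.1 c) the limit $B^*$ satisfies $\varepsilon(B^*,g)=0$, and Lemma 1.3.2 applies.

The construction commutes with homomorphisms of $\varpi$-flat coefficient rings, and it gives $\delta=0$ when $\varepsilon(B,g)=0$. This proves the last assertion. $\square$

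### 2.2. Change of the coefficient ring

**Proposition 2.2.1.** *Let $n\ge1$ and $m=n+c(r)$. Let $A$, $A'$ be $\varpi$-flat coefficient rings, with an isomorphism of $W[[\varpi]]$-algebras $A/\varpi^m\simeq A'/\varpi^m$. For every transversal module $\mathfrak M$ of weights $\lambda$ over $A$, there is a transversal module $\mathfrak M'$ of weights $\lambda$ over $A'$ with $\mathfrak M'/\varpi^n\simeq\mathfrak M/\varpi^n$.*

*Proof.* Describe $\mathfrak M$ by a pair $(B,g)$. Lift this pair from $A/\varpi^m$ to a pair $(B',g')$ over $A'$. By 1.2.1 d), $B'$ is admissible and $\varepsilon(B',g')\equiv0\bmod\varpi^{m-r}$. Since $m-r=n+b+r$, the Main Lemma applies and changes $B'$ by a multiple of $\varpi^{n}$. $\square$

**Remark.** The correction changes neither $B'_0$ nor $g'$. So the filtered isocrystal of $\mathfrak M'$ can be any lift of $(B_0,g)\bmod\varpi^m$. In this sense, the passage from filtered isocrystals to Galois representations is itself compatible with close fields.

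## 3. Crystalline representations and group schemes of period $p$

### 3.1. Reminder

Let $P$ be the Eisenstein polynomial of $\pi$. Give $\mathfrak S=W[[u]]$ its usual Frobenius $\sigma$, with $\sigma(u)=u^p$; thus $\sigma^f=\varphi$. A *Breuil–Kisin module* is a finite free $\mathfrak S$-module $\mathfrak N$ with a map $\sigma^*\mathfrak N\to\mathfrak N$ whose cokernel is killed by a power of $P(u)$. Put $T(\mathfrak N)=(\mathfrak N\otimes\mathcal O^{\rm ur})^{\sigma=1}$ and $D=(\mathfrak N/u)[1/p]$.

Over the open unit disc there is a unique Frobenius-equivariant section $\xi$ of the projection from $\mathfrak N$ to $D$. It identifies the $P(u)$-adic completion of $\mathfrak N[1/p]$ with a lattice $\mathfrak q$ in $D\otimes_W K((u-\pi))$. We use the following known facts.

**3.1.1.** ([Ki1, 1.2, 1.3, 2.1]; see also [GL].) The functor $T$ is fully faithful on Breuil–Kisin modules. Restriction to $\Gamma_{\mathcal K}$ is fully faithful on crystalline representations. Every $\Gamma_{\mathcal K}$-stable lattice in a crystalline representation with non-negative jumps is of the form $T(\mathfrak N)$. The representation $T(\mathfrak N)[1/p]$ extends to a crystalline one if and only if
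$$\mathfrak q=\sum_i(u-\pi)^{-i}{\rm Fil}^i\otimes_KK[[u-\pi]]$$
for a filtration of $D\otimes_WK$. In that case its filtered module is $(D,{\rm Fil})$.

**3.1.2.** ([Ki1, 2.2.7, 2.3.4].) Let $\bar{\mathfrak N}$ be a finite free $k[[u]]$-module with a map $\sigma^*\bar{\mathfrak N}\to\bar{\mathfrak N}$ whose cokernel is killed by $u^e$. Then $\bar{\mathfrak N}=\mathfrak N_1/\mathfrak N_2$, where $\mathfrak N_2\subset\mathfrak N_1$ are Breuil–Kisin modules and $T(\mathfrak N_2)\subset T(\mathfrak N_1)$ is dual to the map on Tate modules of an isogeny of $p$-divisible groups over $O$.

**3.1.3.** ([GLS, Corollary 5.10], [EG, Appendix F].) Suppose $T(\mathfrak N)$ is a $\Gamma_K$-stable lattice in a crystalline representation. Then $\Gamma_K$ acts semilinearly on $\mathfrak N\otimes_{\mathfrak S}A_{\inf}$. This action commutes with Frobenius and induces the given action on $T(\mathfrak N)=(\mathfrak N\otimes W(\mathbb C_p^\flat))^{\sigma=1}$. For $\gamma\in\Gamma_K$,
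$$(\gamma-1)\mathfrak N\subset u\,\sigma^{-1}([\epsilon]-1)\cdot\mathfrak N\otimes A_{\inf},$$
where $\epsilon$ is a compatible system of primitive $p$-power roots of unity. With $v(u)=1$, the element $u\,\sigma^{-1}([\epsilon]-1)$ has valuation $1+e/(p-1)$ modulo $p$.

**3.1.4.** ([Fo1].) The group $\Gamma_K^{(e^*)}$ acts trivially on the points of every finite flat commutative group scheme over $O$ killed by $p$.

### 3.2. Analytic representations

**Proposition 3.2.1.** *The $\Gamma_{\mathcal K}$-stable $O_E$-lattices in analytic crystalline representations of weights $\lambda$ are exactly the modules $T(\mathfrak M)$ with $\mathfrak M$ transversal of weights $\lambda$ over $O_E$.*

*Proof.* Let $\mathfrak N$ be a Breuil–Kisin module with an action of $O_E$. The ring $\mathfrak S\otimes_{\mathbb Z_p}O_E$ is a product of $f$ copies of $O_E[[u]]$, which Frobenius permutes cyclically. Accordingly $\mathfrak N=\bigoplus_{i\in\mathbb Z/f}\mathfrak M_i$, where the index $0$ corresponds to the inclusion $W\subset O_E$. Each $\mathfrak M_i$ has depth $2$, so it is free over $O_E[[u]]$.

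The determinants of the maps $\sigma^*\mathfrak M_{i-1}\to\mathfrak M_i$ divide a power of $P(u)$. The section $\sigma^*\xi$ is invertible at the zeros of $P(u)$. Consequently the following conditions are equivalent:

* $\mathfrak q$ is the standard lattice away from the point $u=\pi$ on the component $0$;
* the maps into $\mathfrak M_i$ are isomorphisms for $i\ne0$, and the cokernel of the map into $\mathfrak M_0$ is killed by a power of $z$.

Giving such an $\mathfrak N$ is the same as giving $\mathfrak M=\mathfrak M_0$ with the $f$-th iterate of Frobenius. Projection gives $T(\mathfrak N)=T(\mathfrak M)$.

Let $B$ be the matrix of $\mathfrak M$. On the component $0$, the matrix of $\xi$ is the solution of $B\varphi(\xi)=\xi B_0$ with $\xi(0)=1$. This solution is $B\eta(B)B_0^{-1}$. So the component of $\mathfrak q$ at $u=\pi$ is $B_0\mathfrak q(B)$. Since $B_0$ is constant, the proposition follows from 3.1.1 and (1.3.4). $\square$

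### 3.3. Finite flatness

**Proposition 3.3.1.** *Let $L$ be a $\Gamma_K$-stable $O$-lattice in an analytic crystalline representation with weights in $[0,r]$. Suppose $n+r-1\le e$. Then the dual of $L/\pi^n$ is the module of points of a finite flat group scheme over $O$ killed by $p$. In particular, $\Gamma_K^{(e^*)}$ acts trivially on $L/\pi^n$.*

*Proof.* Write $L=T(\mathfrak N)$ and put $\bar{\mathfrak N}=\mathfrak N/\pi^n$, where $\pi$ acts through the coefficients. As $n\le e$, this is a free $k[[u]]$-module. By the proof of 3.2.1, the cokernel of Frobenius on $\mathfrak N$ is killed by $z^r$. We have $u^{n+r-1}\in(z^r,\pi^n)$. So the cokernel of Frobenius on $\bar{\mathfrak N}$ is killed by $u^e$.

Choose $\mathfrak N_2\subset\mathfrak N_1$ as in 3.1.2. By 3.1.3, the module $\bar{\mathfrak N}\otimes O_{\mathbb C_p^\flat}$ receives two semilinear actions of $\Gamma_K$: one from $\mathfrak N$, and one from $\mathfrak N_1/\mathfrak N_2$. We show that they agree.

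Fix a $k[[u]]$-basis of $\bar{\mathfrak N}$, and let $F$ be the matrix of Frobenius. For $\gamma\in\Gamma_K$, let $X$ be the difference of the two matrices of $\gamma$. By 3.1.3, $v(X)>e/(p-1)$. Both actions commute with Frobenius, so
$$X=F\,\sigma(X)\,\gamma(F)^{-1}.$$
This gives $v(X)\ge p\,v(X)-e$, which forces $X=0$.

Hence $L/\pi^n\simeq T(\mathfrak N_1)/T(\mathfrak N_2)$ as $\Gamma_K$-modules. Now apply 3.1.2 and 3.1.4. $\square$

**Corollary 3.3.2.** *Suppose $e\ge r$. In an analytic crystalline representation with weights in $[0,r]$, every $\Gamma_{\mathcal K}$-stable $O$-lattice $L$ is $\Gamma_K$-stable.*

*Proof.* Choose a $\Gamma_K$-stable lattice $L_0\supset L$, and put $L_{j+1}=L+\pi L_j$. Suppose $L_j$ is $\Gamma_K$-stable. By 3.3.1 and (0.1), the groups $\Gamma_{\mathcal K}$ and $\Gamma_K$ have the same image in ${\rm Aut}(L_j/\pi)$. So $L_{j+1}$ is $\Gamma_K$-stable too. Finally, $L_j=L+\pi^jL_0$ equals $L$ for large $j$. $\square$

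### 3.4. Proof of Theorem A

The hypothesis implies $e\ge n+r-1$. By 3.2.1 and 3.3.2, the restrictions to $\Gamma_{\mathcal K}$ of the lattices $L$ in a) are exactly the $T(\mathfrak M)$ with $\mathfrak M$ transversal of weights $\lambda$ over $O_E$.

Apply Proposition 2.2.1 to $O_E$ and $O_{E'}$, in both directions. It shows that the two classes in a) coincide as representations of $\Gamma_{\mathcal K}$. By 3.3.1 they factor through (0.1). This proves a).

By 3.3.1 and (0.1), restriction is fully faithful on the category in b). For the same reason, $L/\pi^n$ has the same quotients for $\Gamma_K$ and for $\Gamma_{\mathcal K}$. So b) follows from a) with $E=K$ and $E'=k((t))$. $\square$

## 4. A lifting ring for all fields at once

Keep the notation of Theorem B. In this section coefficient rings are $\Lambda$-algebras.

### 4.1. The ring $\mathcal R$

A *transversal point* is a continuous local $\Lambda$-homomorphism $x:R^\square\to A$ such that $A$ is a $\varpi$-flat coefficient ring and the corresponding representation is $T(\mathfrak M)$, with $\mathfrak M$ transversal of weights $\lambda$ over $A$. Put
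$$\mathcal R=R^\square\Big/\bigcap_x\ker x .$$
This ring is $\varpi$-flat. If there are no transversal points, then $\mathcal R=0$ and the assertions about $\mathcal R$ below are trivial.

**Lemma 4.1.1.** *The ring $\mathcal R$ is Noetherian.*

*Proof.* It suffices to show that there are only finitely many continuous $\mathbb F$-algebra maps from $\mathcal R/(p,\varpi)$ to the dual numbers over $\mathbb F$.

By compactness, such a map factors through the image of $\mathcal R$ in a finite product of rings $A/\mathfrak m_A^N$, coming from transversal points. So its representation $V$ is a $\Lambda[\Gamma_{\mathcal K}]$-subquotient of a finite sum of modules $T(\mathfrak M/\mathfrak m_A^N)$.

The étale $\varphi$-module of this sum has a $\varphi$-stable lattice on which the cokernel of $\Phi$ is killed by $z^r$. This property passes to quotients, by taking images. It passes to submodules, by taking intersections and using the snake lemma. Hence $V$ is given by a matrix $B\in M_{2d}(\mathbb F[[u]])$ with $u^rB^{-1}$ integral.

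Two such matrices $B$, $B'$ which agree modulo $u^{2r+1}$ define isomorphic modules. Indeed, the iteration $U\mapsto B\varphi(U)B'^{-1}$, started at $U=1$, converges. So there are finitely many possible $V$, and all the maps in question come from one finite quotient of $\Gamma_{\mathcal K}$. $\square$

### 4.2. Lattices and filtrations

Call a closed point $y$ of ${\rm Spec}\,\mathcal R[1/\varpi]$ *relevant* if it lies over $P$, where $P=p$ or $P$ is Eisenstein. Its residue field $\kappa(y)$ is finite over ${\rm Frac}(\Lambda/P)$.

**Proposition 4.2.1.** *Let $\mathcal A$ be an Artin local ring, finite over $\Lambda[1/\varpi]$. Let $\mathcal R\to\mathcal A$ be a $\Lambda$-homomorphism supported at a relevant point $y$. Then it factors through a transversal point with values in a subring $A\subset\mathcal A$ which is finite over $\Lambda$.*

*Proof.* *Step 1: a projective scheme.* For each Artin quotient of $\mathcal R$, consider the étale $\varphi$-module of the universal representation. The $\varphi$-stable lattices in it on which ${\rm coker}\,\Phi$ is killed by $z^r$ and has rank $|\lambda|$ form a closed subfunctor of the affine Grassmannian.

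Over an Artin quotient, $z^r$ divides a power of $u$. So these lattices lie between two fixed lattices, and the subfunctor is a projective scheme; cf. [Ki2, 1.3]. These schemes and their determinant line bundles are compatible with base change. By Grothendieck's existence theorem they come from a projective $\mathcal R$-scheme. Let $\mathcal L$ be its largest $\varpi$-flat closed subscheme.

The formal completion of $\mathcal L$ is covered by affines ${\rm Spf}\,S$ on which the universal lattice $\mathfrak M$ is free. Each $S$ satisfies the assumptions of 1.2. By 1.2.1 b), the matrices $BH(B)$ glue to a map of vector bundles
$$\theta:\ \mathfrak M/u\longrightarrow\mathfrak M\otimes_{S[[u]]}S[w]/(w^r).$$
These bundles and $\theta$ algebraise to $\mathcal L$. In the bundle of filtrations of $\mathfrak M/u$ with jumps $\lambda$, let $\mathcal Z$ be the closed subscheme defined by
$$\theta({\rm Fil}^i)\equiv0\bmod w^i,\qquad 1\le i\le r .$$

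A local map from $\mathcal R$ to a $\varpi$-flat coefficient ring lifts to $\mathcal Z$ if and only if it is a transversal point. By the definition of $\mathcal R$, the map $\mathcal R\to H^0(\mathcal Z,\mathcal O)$ is therefore injective.

*Step 2: extension to an order.* Every $\mathcal A$-point of $\mathcal Z$ over $y$ extends to a subring $A\subset\mathcal A$ finite over $\Lambda$. Indeed, the image $A_0$ of $\mathcal R$ in $\mathcal A$ is one-dimensional and finite over $\Lambda$. The schematic closure of the point in $\mathcal Z\times_{\mathcal R}A_0$ is proper and quasi-finite over $A_0$. So it equals ${\rm Spec}\,A$ for a ring $A$ as required. This $A$ is a $\varpi$-flat coefficient ring.

*Step 3: the fibre over $y$.* Let $\mathcal A'$ be a finite extension of $\kappa(y)$, or the dual numbers over such an extension. Take two $\mathcal A'$-points of the fibre $\mathcal Z_y$. By Step 2 they give two transversal modules over a common ring $A$, finite and flat over $\Lambda/P$, with the same Galois representation.

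Forget the action of $A$, and regard them as modules over $O[[u]]$ or $k[[t]][[u]]$. On such modules $T$ is fully faithful. For Eisenstein $P$ this follows from 3.1.1 and the proof of 3.2.1. For $P=p$ it is the full faithfulness of the Tate module functor on local shtukas over a complete discrete valuation ring [HK, Theorem 4.20].

So the two lattices coincide, and by 1.3 so do the filtrations. Hence $\mathcal Z_y$ is empty or equal to ${\rm Spec}\,\kappa(y)$.

The proper morphism $\mathcal Z\to{\rm Spec}\,\mathcal R$ is thus a closed immersion near $y$. By Step 1 it is an isomorphism there. The given map $\mathcal R\to\mathcal A$ therefore lifts to $\mathcal Z$, and Step 2 finishes the proof. $\square$

### 4.3. Smoothness

Let $y$ be a relevant point over $P$, and let $\hat{\mathcal O}_y$ be the completed local ring of $\mathcal R$ at $y$. Choose generators of the residue field extension and of the maximal ideal. They give a surjection $Q\to\hat{\mathcal O}_y$, where $Q$ is the completion of $\Lambda_{(P)}[X_1,\dots,X_N]$ at a maximal ideal containing $P$.

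**Proposition 4.3.1.** *This surjection has a section as a map of $\Lambda$-algebras. In particular, $\hat{\mathcal O}_y$ has no $P$-torsion, and $\hat{\mathcal O}_y/P$ is geometrically reduced over ${\rm Frac}(\Lambda/P)$.*

*Proof.* Let $\tilde{\mathcal A}\to\mathcal A$ be a surjection, with square-zero kernel, of Artin local rings finite over $\Lambda[1/\varpi]$. We claim that every $\Lambda$-homomorphism $\mathcal R\to\mathcal A$ supported at $y$ lifts to $\tilde{\mathcal A}$.

By 4.2.1 the map comes from a transversal module over a subring $A\subset\mathcal A$. Describe this module by $B$, $g$, and $C=z^rB^{-1}$. Choose a subring $\tilde A\subset\tilde{\mathcal A}$, finite over $\Lambda$, which maps onto $A$. Let $I$ be the kernel, so that $I^2=0$. Lift $B,C,g$ to $\tilde B,\tilde C,\tilde g$ over $\tilde A$.

For $j\ge0$, the ring $\tilde A_j=\tilde A+\varpi^{-j}I$ is a $\varpi$-flat coefficient ring with quotient $A$. The matrix $\tilde B\tilde C-z^r$ has coefficients in $I$, so $\tilde B$ is admissible over $\tilde A_{r+1}$. The matrix $\varepsilon(\tilde B,\tilde g)$ vanishes over $A$. So for $j\ge r+1$ its coefficients lie in
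$$\varpi^{-r-1}I\subset\varpi^{j-r-1}\tilde A_j .$$
For large $j$ the Main Lemma applies. It gives a transversal module over $\tilde A_j$ which lifts the given one. Lifting the basis of the Galois representation, we obtain a transversal point $R^\square\to\tilde A_j$. It factors through $\mathcal R$ by definition. This proves the claim.

Apply the claim successively to the surjections
$$Q/\mathfrak m^{i+1}\longrightarrow Q/\mathfrak m^i\times_{\hat{\mathcal O}_y/\mathfrak m^i}\hat{\mathcal O}_y/\mathfrak m^{i+1},\qquad i\ge1 .$$
In the limit we get the section. The last two assertions hold for $Q$, and they pass to retracts. $\square$

### 4.4. Proof of Theorem B

a) By 4.3.1, the $p$-torsion of $\mathcal R[1/\varpi]$ vanishes at every closed point of $p=0$. So $\mathcal R$ has no $p$-torsion.

For each $P$, the ring $(\mathcal R/P)[1/\varpi]$ is Jacobson, and it is reduced by 4.3.1. By 4.2.1 and the definition of $\mathcal R$, its points in finite extensions of ${\rm Frac}(\Lambda/P)$ are exactly the transversal points with values in their rings of integers. In view of 3.2.1, these are the points which define $R_P$. This proves a).

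b) Put $J_P=\{x\in\mathcal R:\ \varpi^jx\in P\mathcal R\text{ for some }j\}$, so that $R_P=\mathcal R/J_P$. Since $\mathcal R$ is Noetherian, there is $c_0$ with $\varpi^{c_0}J_p\subset p\mathcal R$.

Let $P$ be Eisenstein of degree $e\ge n+c_0$. After multiplication by a unit of $\Lambda$, we may write $P=p+\varpi^e\nu$ with $\nu\in\Lambda$. We prove that
$$J_P+\varpi^n\mathcal R=J_p+\varpi^n\mathcal R .\tag{4.4.1}$$

Let $x\in J_p$ and write $\varpi^{c_0}x=ph$. Then $\varpi^{c_0}(x+\varpi^{e-c_0}\nu h)=Ph$. So $x\in J_P+\varpi^n\mathcal R$.

Conversely, let $x\in J_P$ and write $\varpi^jx=Ph$ with $j$ minimal. Suppose $j>c_0$. Then $ph=\varpi^{c_0+1}x_1$ for some $x_1$, and $x_1\in J_p$. So $\varpi^{c_0}x_1=ph_1$ for some $h_1$. Cancelling $p$ gives $h=\varpi h_1$, and cancelling $\varpi$ gives $\varpi^{j-1}x=Ph_1$. This contradicts the choice of $j$.

Hence $\varpi^{c_0}x=Ph'$ for some $h'$. Then $x-\varpi^{e-c_0}\nu h'\in J_p$. This proves (4.4.1). Thus $R_P/\pi^n$ and $R_p/t^n$ are the same quotient of $R^\square$.

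It remains to identify $R_P$. Take $c'\ge\max(c_0,r)$ so large that $\bar\rho$ is trivial on $\Gamma_{\mathcal K}^{(c')}$, and let $e\ge n+c'$. Then $\bar\rho_K$ is defined.

By 3.3.2, each lattice used to define $R_P$ is $\Gamma_K$-stable. By 3.3.1 and (0.1), its reduction is $\bar\rho_K$. So restriction to $\Gamma_{\mathcal K}$ induces an injection $R_P\to R^\lambda(\bar\rho_K)$.

Every finite quotient of $R^\lambda(\bar\rho_K)/\pi^n$ is a quotient of the image $A_1$ of $R^\lambda(\bar\rho_K)$ in a finite product of rings $O_E$, given by crystalline points. The module $A_1^d$ is a lattice in an analytic crystalline representation with weights in $[0,r]$. By 3.3.1, the universal representation modulo $\pi^n$ is therefore trivial on $\Gamma_K^{(e^*)}$.

In particular, a tangent vector of $R^\lambda(\bar\rho_K)/\pi$ is determined by its restriction to $\Gamma_{\mathcal K}$. Hence $R_P\to R^\lambda(\bar\rho_K)$ is surjective. Theorem B is proved. $\square$

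## 5. Applications

### 5.1. Multiplication of weights by $p$

For a matrix $X$ over an $\mathbb F_p$-algebra, write $X^{(p)}$ for the matrix of $p$-th powers of its entries.

**Proposition 5.1.1.** *Let $A=O_{E'}$.*

*a) If $B$ is transversal of weights $\lambda$ with representation $\rho$, then $B^{(p)}$ is transversal of weights $p\lambda$ with representation $\rho^{(p)}$.*

*b) Every transversal module of weights $p\lambda$ over $A$ has this form after extension of scalars to $A^{1/p}$.*

*Proof.* a) The $p$-th power map is a ring homomorphism which commutes with $\varphi$ and with $\Gamma_{\mathcal K}$. Also $\eta(B^{(p)})=\eta(B)^{(p)}$. Apply the $p$-th power map to the relation $BC=z^r$, to (1.3.3), and to a basis of the Tate module.

b) Let $B$ have weights $p\lambda$, and put $\partial=d/du$. The matrices $\eta(B)$, $g$ and ${\rm diag}(w^{p\lambda_j})$ are killed by $\partial$. So (1.3.3) gives
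$$\partial B\cdot B^{-1}=\partial Y\cdot Y^{-1}.$$
The left side has entries in $A[[z]][1/z]$, and the right side has no pole. Therefore $\nabla=\partial-\partial B\cdot B^{-1}$ is a connection on $A[[u]]^d$.

The columns of $B$ are horizontal, so $\nabla$ has zero $p$-curvature. By Cartier descent along $A[[u^p]]\subset A[[u]]$, there is $U\in{\rm GL}_d(A[[u]])$ with horizontal columns. Then $U^{-1}B\varphi(U)$ is killed by $\partial$. So it equals $B'^{(p)}$ for a matrix $B'$ over $A^{1/p}[[u]]$.

The matrix $z^{pr}(B'^{(p)})^{-1}$ is integral and killed by $\partial$, so $B'$ has height $\le r$. Taking $p$-th roots in the conditions of 1.3 shows that $B'$ is transversal of weights $\lambda$. $\square$

*Proof of Theorem C.* Part a) follows from 5.1.1 and Theorem A with $n=1$.

For b), let $R$ be the ring $R_p$ attached to $(\bar\rho,\lambda)$, and let $R'$ be the one attached to $(\bar\rho^{(p)},p\lambda)$. Let $R''$ be the base change of $R$ along the $p$-th power map of $\mathbb F[[t]]$.

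Then $R''$ is a $t$-flat quotient of the lifting ring of $\bar\rho^{(p)}$, and it is reduced by 4.3.1. Its points in an algebraic closure of $\mathbb F((t))$ are the representations $\rho^{(p)}$, where $\rho$ runs over the points of $R$. By 4.2.1 and 5.1.1 these are the points of $R'$. So $R''=R'$.

Reducing modulo $t$ gives $R'/t\simeq(R/t)\otimes_{\mathbb F,{\rm Frob}}\mathbb F$. Now apply Theorem B b) to both rings. $\square$

### 5.2. An example

Take $d=2$ and $\lambda=(0,p^s)$, and suppose $e>c(p^s)$. By Theorem C, the reductions of analytic crystalline representations of these weights are exactly the $s$-fold Frobenius twists of the reductions in weights $(0,1)$. Thus no new reductions appear, up to twist, although the weight $p^s$ can be arbitrarily large.

This fails for $K=\mathbb Q_p$ and $p\ge5$. The ${\rm GL}_2(\mathbb F_p)$-module ${\rm Sym}^{p^2-1}$ has $\det\otimes\,{\rm Sym}^{p-3}$ as a constituent. By the Breuil–Mézard conjecture, proved in this case in [Pa], the dual of ${\rm Ind}\,\omega_2^{2p-1}$ has a crystalline lift of weights $(0,p^2)$; here $\omega_2$ is a fundamental character of level $2$. But an irreducible reduction in weights $(0,1)$ has tame characters $\omega_2^{-1}$ and $\omega_2^{-p}$, and so do its Frobenius twists. So the hypothesis on $e$ cannot be removed.

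## References

[Ab] V. Abrashkin, *Group schemes of period $p>2$*, Proc. London Math. Soc. 101 (2010).

[Be] L. Berger, *Local constancy for the reduction mod $p$ of 2-dimensional crystalline representations*, Bull. London Math. Soc. 44 (2012).

[CL] X. Caruso, T. Liu, *Some bounds for ramification of $p^n$-torsion semi-stable representations*, J. Algebra 325 (2011).

[De] P. Deligne, *Les corps locaux de caractéristique $p$, limites de corps locaux de caractéristique 0*, in Représentations des groupes réductifs sur un corps local, Hermann, 1984.

[EG] M. Emerton, T. Gee, *Moduli stacks of étale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts*, Ann. of Math. Studies 215, 2023.

[Fa] G. Faltings, *Group schemes with strict $\mathcal O$-action*, Moscow Math. J. 2 (2002).

[Fo1] J.-M. Fontaine, *Il n'y a pas de variété abélienne sur $\mathbb Z$*, Invent. Math. 81 (1985).

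[Fo2] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux I*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[GL] A. Genestier, V. Lafforgue, *Théorie de Fontaine en égales caractéristiques*, Ann. Sci. ENS 44 (2011).

[GLS] T. Gee, T. Liu, D. Savitt, *The Buzzard–Diamond–Jarvis conjecture for unitary groups*, J. Amer. Math. Soc. 27 (2014).

[Ha] U. Hartl, *Period spaces for Hodge structures in equal characteristic*, Ann. of Math. 173 (2011).

[HK] U. Hartl, W. Kim, *Local shtukas, Hodge–Pink structures and Galois representations*, in $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS, 2020 (numbering of the arXiv version).

[Hat] S. Hattori, *Ramification correspondence of finite flat group schemes over equal and mixed characteristic local fields*, J. Number Theory 132 (2012).

[Kim] W. Kim, *Galois deformation theory for norm fields and flat deformation rings*, J. Number Theory 131 (2011).

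[Ki1] M. Kisin, *Crystalline representations and $F$-crystals*, Progr. Math. 253, Birkhäuser, 2006.

[Ki2] M. Kisin, *Potentially semi-stable deformation rings*, J. Amer. Math. Soc. 21 (2008).

[KR] M. Kisin, W. Ren, *Galois representations and Lubin–Tate groups*, Doc. Math. 14 (2009).

[LLLM] D. Le, B. V. Le Hung, B. Levin, S. Morra, *Local models for Galois deformation rings and applications*, Invent. Math. 231 (2023).

[LH] S. D. Li-Huerta, *Close fields and the local Langlands correspondence*, preprint, 2024.

[Oz] Y. Ozeki, *On Galois equivariance of homomorphisms between torsion crystalline representations*, Nagoya Math. J. 229 (2018).

[Pa] V. Paškūnas, *On the Breuil–Mézard conjecture*, Duke Math. J. 164 (2015).
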